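\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\calD}{\mathcal D}
\newcommand{\calS}{\mathcal S}
\newcommand{\md}{{\rm md}}
\newcommand{\SRF}{{\rm SRF}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Min-max optimality of the ESPRIT algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ESPRIT estimates the support of an atomic measure from $M+1$ consecutive noisy Fourier coefficients. When the support consists of clumps of at most $\lambda$ atoms and the noise is bounded, the known error bounds exceed the min-max rate $\SRF^{2\lambda-2}\times{\rm Noise}/M$ by a factor of $M$, where $\SRF$ is the super-resolution factor. We remove this factor, under a noise condition that cannot be relaxed. Our estimate covers every support and gives each atom its own rate, determined by the amplitudes and distances in its neighborhood. The constants depend on the local density of the support and not on the number of atoms. We prove matching lower bounds at every positive measure, and we obtain the rate $M^{-3/2}$ for Gaussian noise with no logarithm of $M$. Finally, if the model order is chosen at a gap of the singular values, then no condition on the noise or the support is needed: ESPRIT is backward stable, and it locates the resolvable clumps at the optimal rate even when other clumps cannot be resolved.
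\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Spectral estimation asks for the support $\Omega$ of a measure with $S$ atoms on the torus, given $M+1$ consecutive Fourier coefficients corrupted by a noise vector $\eta$. The problem becomes ill-conditioned when the minimum separation $\Delta$ falls below $1/M$, and the difficulty is measured by the super-resolution factor $\SRF=\max(1,1/(M\Delta))$. For one clump of $\lambda$ closely spaced atoms, continuous measurements and small noise, Batenkov, Goldman and Yomdin \cite{BGY} showed that the min-max error is of order
\begin{equation}\label{eq:minmax}
\SRF^{2\lambda-2}\,\|\eta\|_\infty/M
\end{equation}
for the atoms in the clump, and of order $\|\eta\|_\infty/M$ for the isolated ones.

ESPRIT \cite{RK} is a standard algorithm for this problem. Li, Liao and Fannjiang \cite{LLF} proved that it attains \eqref{eq:minmax} up to a factor of $M$ when the support consists of separated clumps and the noise is very small. Huang and Liu \cite{HL} recently obtained the same error under a much weaker noise condition. The factor of $M$ remains in their bound. It matters because a clump has width at most about $1/M$: unless the noise decreases with $M$, these bounds do not even place the estimates inside the correct clump. This paper shows that ESPRIT does not lose this factor.

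\subsection{Contributions and outline}

In Section \ref{secreview}, we recall the algorithm and fix notation.

In Section \ref{secrobust}, we state the main result, Theorem \ref{thm:main}. To an atom with location $\omega_j$ and amplitude $x_j$ we attach the \emph{effective amplitude}
\begin{equation}\label{eq:gamma}
\gamma_j:=|x_j|\rho_j^2,\qquad\text{where}\quad \rho_j:=\prod_{k\ne j}\min\big(1,M|\omega_j-\omega_k|_\T\big).
\end{equation}
Let $\gamma=\min_j\gamma_j$ and $\epsilon=\|\eta\|_2/\sqrt M$. If $\epsilon\lesssim\gamma$, the support error of ESPRIT is $O(\epsilon/(M\gamma))$. If $\epsilon\lesssim\gamma/\SRF$, the error at the $j$-th atom is $O(\epsilon/(M\gamma_j))$.

In Section \ref{secsuper}, we specialize to separated clumps and to Gaussian noise. We also prove in Theorem \ref{thm:lower} that both rates, and the condition $\epsilon\lesssim\gamma$, are optimal for every support and every choice of the moduli $|x_j|$. The following table compares the results for amplitudes of modulus at least one. It gives the error at an atom in a clump of cardinality $\lambda_a$, with $\lambda=\max_a\lambda_a$.

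\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Result & Assumption on $\|\eta\|_\infty$ & ESPRIT error\\ \hline
\cite[Theorem 3(a)]{LLF} & $\lesssim\SRF^{-(2\lambda-2)}$ & $\SRF^{3\lambda-3}\|\eta\|_\infty$\\ \hline
\cite[Theorem 3(b)]{LLF} & $\lesssim\SRF^{-(4\lambda-3)}/M$ & $\SRF^{2\lambda-2}\|\eta\|_\infty$\\ \hline
\cite[Theorem 2.1]{HL} & $\lesssim\SRF^{-(2\lambda-2)}$ & $\SRF^{2\lambda-2}\|\eta\|_\infty$\\ \hline
Corollary \ref{cor:clumps} & $\lesssim\SRF^{-(2\lambda-2)}$ & $\SRF^{2\lambda_a-2}\|\eta\|_\infty/M$\\ \hline
\end{tabular}
\end{center}
The first three results are stated in their sources through $\|\calH(\eta)\|_2/M$, where $\calH(\eta)$ is the Hankel matrix of the noise. For worst-case bounded noise this quantity is of order $\|\eta\|_\infty$. Their constants grow with $S$, whereas those in the last row depend only on $\lambda$.

In Section \ref{secany}, we drop the condition on the noise. Theorem \ref{thm:any} treats ESPRIT with its order chosen at a singular value gap, for every measure and every noise level. All proofs are in Appendix \ref{secproofs}.

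Our constants are not computed, unlike those of \cite{LLF,HL}, and the constants of Theorem \ref{thm:any} depend on $S$. Optimality refers to the worst case over the phases of the amplitudes.

\subsection{Related work}

The correct dependence on $M$ was known for several subspace methods when the atoms are well separated. Ding, Epperly, Lin and Zhang \cite{DELZ} proved an $M^{-3/2}$ rate for ESPRIT under independent random noise, up to logarithms and powers of $S$ and $1/\Delta$. Optimal bounds for Gradient-MUSIC and Root-MUSIC are in \cite{FLL,HuL}. These works require $M\Delta\gtrsim1$. For clustered atoms, Katz, Diab and Batenkov \cite{KDB} proved node-wise bounds with the optimal powers of $\Delta$ for Prony's method, which uses $2S$ samples, and they proposed a decimated version for larger $M$ \cite{KDB2}.

Products such as $\rho_j$, and the interpolating polynomials that produce them, come from the study of the smallest singular value of Vandermonde matrices \cite{LL,KN,Li}. A local density condition appears in \cite{Li}, and the near orthogonality of distant clumps was established in \cite{BDGY}. We need versions of these facts in weighted norms, and we prove them here.

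The min-max rates of \cite{BGY} were extended to positive measures in \cite{LA}. Our lower bound moves a clump along the Prony curve of \cite{AGY}, which we parametrize by a rank one update as in Golub's construction of Gauss--Radau rules \cite{Golub}. The approximating sequence in Theorem \ref{thm:any} is a variant of Kung's state space realization \cite{Kung}.

\section{Review of ESPRIT}\label{secreview}

Let $\mu=\sum_{j=1}^Sx_j\delta_{\omega_j}$, with nonzero $x_j\in\C$ and distinct $\omega_j\in\T=\mathbb R/\Z$. Put $\Omega=\{\omega_j\}$ and $z_j=e^{-2\pi i\omega_j}$. We observe
\[
y_k=y_k^0+\eta_k,\qquad y^0_k=\hat\mu(k)=\sum_{j=1}^Sx_jz_j^k,\qquad 0\le k\le M.
\]
As in \cite[Theorem 3]{LLF}, we take $M=2L$, and we assume throughout that $L\ge S$. For odd $M$ one can discard a sample. Let $\calH(y)=(y_{k+l})_{k,l=0}^L$, and write
\[
\hat H=\calH(y),\qquad E=\calH(\eta),\qquad H=\calH(y^0)=\sum_jx_j\phi_j\phi_j^T,\qquad \phi_j=(z_j^k)_{k=0}^L.
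\]
The singular values of $\hat H$ are $\hat\sigma_1\ge\hat\sigma_2\ge\cdots$. Let $e_0,\dots,e_L$ be the standard basis of $\C^{L+1}$, and let $J_0$ and $J_1$ delete the last and the first coordinate, respectively.

\medskip\noindent\textbf{ESPRIT of order $n$.} Let the columns of $\hat U$ be the $n$ leading left singular vectors of $\hat H$, and let $\hat U_i=J_i\hat U$. Compute the eigenvalues $\hat z_1,\dots,\hat z_n$ of $\hat\Psi=\hat U_0^\dagger\hat U_1$. Return $\hat\Omega=\{\hat\omega_j\}$, where $\hat\omega_j=-\arg(\hat z_j)/(2\pi)$.
\medskip

The order is $S$ except in Section \ref{secany}. If the columns of $U$ are an orthonormal basis of the range of $H$ and $U_i=J_iU$, then $U_1=U_0\Psi$ for a matrix $\Psi$ with eigenvalues $z_1,\dots,z_S$. So ESPRIT is exact when $\eta=0$. We use two facts from \cite[Section 3]{LLF}:
\begin{equation}\label{eq:facts}
\min\big(\sigma_{\min}(U_0),\sigma_{\min}(U_1)\big)\ge2^{-S},\qquad |\hat\omega_l-\omega_j|_\T\le\tfrac12|\hat z_l-z_j|.
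\end{equation}
Note also that $4|\omega_j-\omega_k|_\T\le|z_j-z_k|\le2\pi|\omega_j-\omega_k|_\T$. The matching distance $\md(\Omega,\hat\Omega)$ is the minimum of $\max_j|\hat\omega_j-\omega_j|_\T$ over all labelings of $\hat\Omega$. Besides \eqref{eq:gamma}, we use
\[
\gamma=\min_j\gamma_j,\qquad \gamma_j^*=\min\{\gamma_k:|\omega_k-\omega_j|_\T\le1/M\},\qquad \alpha=\min(1,M\Delta)=1/\SRF,
\]
with $\alpha=1$ if $S=1$.

We identify a vector $v$ with the polynomial $v(\zeta)=\sum_kv_k\zeta^k$. Integrals and $L^r$ norms refer to normalized arc length on $|\zeta|=1$. The noise is measured by
\[
\epsilon_r:=M^{1/r-1}\|\tilde\eta\|_{L^r},\qquad \tilde\eta(\zeta):=\sum_{k=0}^M\eta_k\zeta^{-k},\qquad 2\le r<\infty.
\]
The main case is $\epsilon_2=\|\eta\|_2/\sqrt M\le\sqrt2\,\|\eta\|_\infty$. Large values of $r$ are useful for random noise.

\section{Robustness of ESPRIT}\label{secrobust}

The angle between the ranges of $U$ and $\hat U$ does not by itself yield the missing factor $1/M$. Suppose that $S=1$, $z_1=1$, $4\mid L$, and that $\hat U$ is replaced by a unit vector proportional to $(1+t\,i^k)_{k=0}^L$. The angle is $O(t)$, but $\hat\Psi=(1+it^2)/(1+t^2)$ for every such $L$. We must therefore use the Hankel structure of $E$. It makes $E$ act as a multiplication operator, which approximately preserves where a polynomial is concentrated on the circle.

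\subsection{A variational form of ESPRIT}

Let $\calV={\rm span}\{\overline{\phi_j}\}$, and let $Q$ be the orthogonal projection onto $\calV$. Since $v(z_j)=\langle v,\overline{\phi_j}\rangle$, the polynomials $v$ and $Qv$ agree at every $z_j$. Let $\hat\calV$ be the span of the $S$ leading right singular vectors of $\hat H$, and let $\hat\calV_0=(I-e_Le_L^*)\hat\calV$.

\begin{lemma}\label{lem:pencil}
Suppose that $\hat\sigma_S>\hat\sigma_{S+1}$ and that $\hat U_0$ has rank $S$. For each eigenvalue $z$ of $\hat\Psi$, there is a nonzero $q\in\hat\calV$ such that
\begin{equation}\label{eq:pencil}
\sum_{j=1}^Sx_j(z-z_j)\,p(z_j)q(z_j)=\int\tilde\eta(\zeta)(\zeta-z)\,p(\zeta)q(\zeta)\qquad\text{for all }p\in\hat\calV_0.
\end{equation}
\end{lemma}

The gain of $1/M$ will come from the factor $\zeta-z$, which is small where $p$ and $q$ are concentrated.

\subsection{Perturbation of the singular space in weighted norms}

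\begin{assumption}[Local density]\label{ass}
Every interval of $\T$ of length at most $\beta/M$ contains at most $\lambda$ points of $\Omega$. When $\beta\ge M$, this means that $S\le\lambda$.
\end{assumption}

Every support satisfies this assumption with $\lambda=S$, for all $\beta$. Its only role is to make the constants independent of $S$.

Fix $r$, and define $m\in(2,4]$ by $1/r+2/m=1$. For $z\in\C$, a function $f$ on the circle and $a\in\C^S$, let
\[
w(\zeta)=\beta+M|\zeta-z|,\qquad \tn{f}_z=M^{1/m}\|w^{1/2}f\|_{L^m},\qquad [a]_z^2=\sum_j\frac{w(z_j)|a_j|^2}{\rho_j^2}.
\]
We also write $\tn{\cdot}_z$ for the induced operator norm on $\C^{L+1}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int|\tilde\eta|\,w\,|p|\,|q|\le\epsilon_r\tn p_z\tn q_z .
\end{equation}
Let $\mathsf Hv$ and $\mathsf Ev$ denote the entrywise complex conjugates of $Hv$ and $Ev$.

\begin{lemma}\label{lem:weighted}
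Fix $\lambda\ge1$ and $2\le r<\infty$. There are $\beta=\beta(\lambda,r)\ge3\lambda$ and $c,C>0$, depending only on $\lambda$ and $r$, such that the following hold for all $z\in\C$ under Assumption \ref{ass}.
\begin{enumerate}[(a)]
\item $\tn Q_z\le C$, $\tn{e_Le_L^*}_z\le C$ and $\|Qe_L\|_2^2\le1-c$.
\item If $v\in\calV$ and $a_j=v(z_j)$, then $\tn v_z\le C[a]_z$.
\item $\tn{\mathsf Hv}_z\ge cM\gamma\tn v_z$ for $v\in\calV$, and $\tn{\mathsf Ev}_z\le CM\epsilon_r\tn v_z$ for $v\in\C^{L+1}$. Both inequalities also hold in the Euclidean norm.
\end{enumerate}
\end{lemma}

Part (c) lets us carry out the perturbation theory of singular spaces directly in the norm $\tn\cdot_z$. The outcome is that the interpolation bound (b) survives the noise.

\begin{lemma}\label{lem:interp}
In the setting of Lemma \ref{lem:weighted}, there are $c,C>0$, depending only on $\lambda$ and $r$, with the following property. If $\epsilon_r\le c\gamma$, then $\hat\sigma_S>\hat\sigma_{S+1}$ and $\hat U_0$ has rank $S$. For each $a\in\C^S$ there are unique $p_a\in\hat\calV_0$ and $q_a\in\hat\calV$ with $p_a(z_j)=q_a(z_j)=a_j$ for all $j$. If $p_a^0,q_a^0$ denote these polynomials for $\eta=0$, then for all $z\in\C$,
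\[
\tn{p_a}_z+\tn{q_a}_z\le C[a]_z,\qquad \tn{p_a-p_a^0}_z+\tn{q_a-q_a^0}_z\le C\,\frac{\epsilon_r}{\gamma}\,[a]_z .
\]
\end{lemma}

\subsection{Stability of ESPRIT in terms of effective amplitudes}

Inserting these interpolants into \eqref{eq:pencil} leads to the main theorem.

\begin{theorem}\label{thm:main}
Fix $\lambda\ge1$ and $2\le r<\infty$. There are $c,C>0$, depending only on $\lambda$ and $r$, such that the following hold whenever $M=2L\ge2S$ and $\Omega$ satisfies Assumption \ref{ass} with $\beta=\beta(\lambda,r)$.
\begin{enumerate}[(a)]
\item (Moderate noise regime) If $\epsilon_r\le c\gamma$, then the output of ESPRIT can be labeled so that
\[
|\hat\omega_j-\omega_j|_\T\le\frac{C\epsilon_r}{M\gamma_j^*}\quad\text{for all }j.\qquad\text{In particular,}\quad\md(\Omega,\hat\Omega)\le\frac{C\epsilon_r}{M\gamma}.
\]
\item (Small noise regime) If $\epsilon_r\le c\alpha\gamma$, then it can be labeled so that, for all $j$,
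\[
|\hat\omega_j-\omega_j|_\T\le\frac{C\epsilon_r}{M\gamma_j}\qquad\text{and}\qquad
|\hat z_j-z_j-f_j^T\eta|\le C\,\frac{\epsilon_r}{\alpha\gamma}\cdot\frac{\epsilon_r}{M\gamma_j}.
\]
Here $f_j\in\C^{M+1}$ does not depend on $\eta$, and $\|f_j\|_2\le CM^{-3/2}/\gamma_j$.
\end{enumerate}
\end{theorem}

The theorem can also be expressed in the noise norm of \cite{LLF,HL}. A finite Hankel matrix has a symbol bounded by an absolute constant times its spectral norm \cite{BT}, so M.~Riesz's theorem gives $\epsilon_r\le C_rM^{1/r-1}\|\calH(\eta)\|_2$. For every finite $r\geq 2$, the error is therefore $O(M^{-2+1/r}\|\calH(\eta)\|_2/\gamma)$ when $\|\calH(\eta)\|_2\lesssim M^{1-1/r}\gamma$. The earlier bounds have $M^{-1}$ in place of $M^{-2+1/r}$. We make no claim for $r=\infty$.

\section{Super-resolution limit of ESPRIT}\label{secsuper}

\subsection{Separated clumps}

\begin{corollary}\label{cor:clumps}
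Suppose that $\Omega$ is a union of clumps $\Lambda_a$ of cardinalities $\lambda_a\le\lambda$, whose mutual distances exceed $\min(\beta(\lambda,2),\sqrt S)/M$. Let $x_{\min}=\min_j|x_j|$. There are $c,C>0$, depending only on $\lambda$, such that if $\|\eta\|_\infty\le c\,x_{\min}\SRF^{-(2\lambda-2)}$, then the output of ESPRIT can be labeled so that
\[
|\hat\omega_j-\omega_j|_\T\le C\,\SRF^{2\lambda_a-2}\,\frac{\|\eta\|_\infty}{x_{\min}M}\qquad\text{for all }a\text{ and all }\omega_j\in\Lambda_a .
\]
\end{corollary}

In the super-resolution regime, \cite[Theorem 3]{LLF} requires a distance of order $\lambda^{5/2}\sqrt{S\cdot\SRF}/M$ between clumps, and this implies our hypothesis. Corollary \ref{cor:clumps} also shows that an isolated atom is found with error $O(\|\eta\|_\infty/(x_{\min}M))$ in the presence of tight clumps, which is the second min-max rate of \cite{BGY}.

\subsection{Gaussian noise}

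\begin{corollary}\label{cor:gauss}
In the setting of Theorem \ref{thm:main}, let $\eta\sim\mathcal N(0,\sigma^2I)$ and $t\ge1$. There are $c,C>0$, depending only on $\lambda$ and $r$, such that if $t\sigma\le c\,\alpha\gamma M^{1/2-2/r}$, then with probability at least $1-(S+1)e^{-t^2}$ the output can be labeled so that
\[
|\hat\omega_j-\omega_j|_\T\le\frac{Ct\sigma}{M^{3/2}\gamma_j}\qquad\text{for all }j .
\]
\end{corollary}

For separated clumps the error is thus of order $\SRF^{2\lambda_a-2}\sigma M^{-3/2}$, whereas the rate in \cite{LLF} is $\SRF^{2\lambda-2}\sigma\sqrt{\log M/M}$. Since $r$ is arbitrary, $\sigma$ may grow almost as fast as $\sqrt M$.

\subsection{Matching lower bounds}

Call a measure $\mu'$ \emph{$\epsilon$-close} to $\mu$ if $|\hat{\mu'}(k)-\hat\mu(k)|\le\epsilon$ for $0\le k\le M$. No method can tell such measures apart under noise of size $\|\eta\|_\infty\le\epsilon$. The bounds of Theorem \ref{thm:main} involve only $\Omega$ and the moduli $|x_j|$, so it suffices to match them for positive amplitudes.

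\begin{theorem}\label{thm:lower}
Let $\mu$ be positive and satisfy Assumption \ref{ass} with $\beta\ge3\lambda$. There are $c,C>0$, depending only on $\lambda$, such that the following hold.
\begin{enumerate}[(a)]
\item If $0<\epsilon\le c\gamma$, then there is a positive measure with $S$ atoms that is $\epsilon$-close to $\mu$ and whose support $\Omega'$ satisfies $\md(\Omega,\Omega')\ge c\epsilon/(M\gamma)$.
\item If $0<\epsilon\le c\alpha\gamma$, then for each $j$ there is a positive measure with $S$ atoms that is $\epsilon$-close to $\mu$ and satisfies $\dist(\omega_j,\Omega')\ge c\epsilon/(M\gamma_j)$.
\item There is a nonnegative measure with fewer than $S$ atoms that is $C\gamma$-close to $\mu$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) match the two regimes of Theorem \ref{thm:main}. Part (b) with $\epsilon=\sigma/\sqrt M$ gives two Gaussian models whose means are $O(\sigma)$ apart, so the rate in Corollary \ref{cor:gauss} is optimal too. To the measure in (c) one can add very small atoms at arbitrary places, and ESPRIT recovers the resulting measure exactly. Hence noise of size $2C\gamma$ can force any prescribed point into $\hat\Omega$, and the condition in Theorem \ref{thm:main}(a) is sharp up to a constant.

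\section{ESPRIT at an arbitrary noise level}\label{secany}

When the noise exceeds $\gamma$, the $S$-th singular vector may be pure noise, and it is common practice to lower the order. Given a bound $\epsilon>0$ on $\|\eta\|_2/\sqrt M$ and a number $\Gamma>1$, let
\begin{equation}\label{eq:order}
\hat S:=\max\big\{1\le k\le S:\ \hat\sigma_k\ge\Gamma\max(\hat\sigma_{k+1},M\epsilon)\big\},
\end{equation}
with $\hat S=0$ if the set is empty. Let $\calS$ be the shift, $(\calS g)_k=g_{k+1}$. We say that a sequence $g$ \emph{has nodes} $\xi_1,\dots,\xi_n$ if $\prod_i(\calS-\xi_i)g=0$. For distinct nodes, this means that $g_k=\sum_ic_i\xi_i^k$.

\begin{theorem}\label{thm:any}
For each $S$ there are $\Gamma$ and $C$, depending only on $S$, with the following property. Let $M=2L\ge4S$, let $\mu$ be any measure with $S$ atoms, and let $\|\eta\|_2\le\epsilon\sqrt M$. Run ESPRIT with the order $\hat S$ in \eqref{eq:order}.
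\begin{enumerate}[(a)]
\item (Backward stability) There is a sequence $g$ with nodes $\hat z_1,\dots,\hat z_{\hat S}$ such that $|g_k-y_k^0|\le C\epsilon$ for $0\le k\le M$.
\item (Local recovery) The output can be labeled by a set $\mathcal I\subseteq\{1,\dots,S\}$ of size $\hat S$, containing every $j$ with $\gamma_j^*\ge C\epsilon$, so that
\[
|\hat\omega_j-\omega_j|_\T\le\frac1M\min\Big(1,\frac{C\epsilon}{\gamma_j^*}\Big)\qquad\text{for all }j\in\mathcal I .
\]
\item (No separation) Suppose that $\mu$ is positive, and let $n$ be the number of atoms within distance $1/M$ of $\omega_j$, including $\omega_j$. If $x_j\ge C\epsilon$, then
\[
\dist(\omega_j,\hat\Omega)\le\frac CM\Big(\frac{\epsilon}{x_j}\Big)^{1/(2n-1)} .
\]
\end{enumerate}
\end{theorem}

By (b), ESPRIT returns no spurious points, and $\hat S=S$ when $\gamma\ge C\epsilon$. The exponent in (c) is the optimal one for $n$ positive atoms without separation; see \cite{WY} and Theorem \ref{thm:lower}(b).

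Part (a) has a consequence that needs no knowledge of $\epsilon$. Given any $y$, run ESPRIT with each order $0,\dots,S$, fit $y$ by least squares among the sequences having the computed eigenvalues as nodes, and keep the best fit. Its residual is at most $C(S)\inf_\mu\|y-\hat\mu\|_2$, where the infimum is over all measures with $S$ atoms.

\appendix

\section{Proof of lemmas and theorems}\label{secproofs}

\subsection{Auxiliary estimates}

We use three classical theorems.
\begin{enumerate}[(F1)]
\item If $1<p<\infty$, $0\le s<1-1/p$ and $|\zeta_0|=1$, then the Riesz projection is bounded in the norm $\||\zeta-\zeta_0|^sf\|_{L^p}$ (Riesz, Hardy--Littlewood; see \cite{HMW}). Hence so is the projection onto any interval of frequencies, with a bound depending only on $p$ and $s$.
\item Suppose that an operator has norm $A_0$ on $L^2$ and norm $A_1$ with respect to $\|w^{s}f\|_{L^{p}}$. If $0<\vartheta<1$ and $1/m=(1-\vartheta)/2+\vartheta/p$, then it has norm at most $A_0^{1-\vartheta}A_1^\vartheta$ with respect to $\|w^{\vartheta s}f\|_{L^m}$ \cite{SW}.
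\item A trigonometric polynomial of degree at most $M$ satisfies $\|f\|_{L^q}\le C_pM^{1/p-1/q}\|f\|_{L^p}$ for $1\le p\le q\le\infty$ (Nikolskii; see \cite[Chapter 4]{DL}).
\end{enumerate}
Parts (a) and (b) of the next lemma are crude inequalities of Tur\'an type. Sharper results of this kind can be found in \cite{Turan,Zhang}.

\begin{lemma}\label{lem:exp}
Let $g$ have nodes $\xi_1,\dots,\xi_n$. In (a) and (b), assume that $n\le L$.
\begin{enumerate}[(a)]
\item If all $|\xi_i|\le1+A/M$, then $|g_k|\le C_{n,A}\,e^{A|k|/M}(1+|k|/M)^{n-1}\max_{0\le l\le L}|g_l|$ for $k\ge0$. If all $|\xi_i|=1$, this holds with $A=0$ for every $k\in\Z$.
\item If all $|\xi_i|=1$, then $\max_{0\le k\le L}|g_k|^2\le C_nM^{-1}\sum_{k=0}^L|g_k|^2$.
\item If all $|\xi_i|=1$, $d=\min_i|1-\xi_i|$ and $\theta\in C_c^\infty(-1,1)$, then
\[
\Big|\sum_{k\in\Z}\theta(k/M)g_k\Big|\le C_{n,\theta}\,M(1+Md)^{-3}\max_{|k|\le M+3n}|g_k| .
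\]
\end{enumerate}
\end{lemma}

\begin{proof}
For every integer $d\ge1$, the sequence $a_l=g_{k_0+ld}$ has nodes $\xi_i^d$, because $\zeta-\xi$ divides $\zeta^d-\xi^d$.

(a) Take $d=\lfloor L/n\rfloor\ge M/(4n)$ and write $k=k_0+ld$ with $0\le k_0<d$. The nodes of $a$ have modulus at most $R=e^{Ad/M}$. Induction on $n$, applied to $a_{l+1}-\xi_n^da_l$, gives
\[
|a_l|\le(1+R)^{n-1}R^l(1+l)^{n-1}\max_{0\le i<n}|a_i| .
\]
The terms in the maximum are among $g_0,\dots,g_L$. For negative $k$, apply the result to $g_{L-k}$.

(b) The claim is trivial if $L<2n$. Otherwise, by symmetry, let $k\le L/2$. For $1\le d\le L/(2n)$, the recurrence with step $d$ gives $|g_k|^2\le4^n\sum_{l=1}^n|g_{k+ld}|^2$. Now average over $d$.

(c) We may assume that $Md\ge1$. Put $\nabla=\calS-1$ and $B(t)=1-\prod_i(1+t/(1-\xi_i))$. Then $g=B(\nabla)g$, so $g=B(\nabla)^3g=\sum_{l=3}^{3n}b_l\nabla^lg$ with $|b_l|\le8^nd^{-l}$. Sum by parts, and use that the $l$-th difference of $\theta(k/M)$ is at most $M^{-l}\|\theta^{(l)}\|_\infty$.
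\end{proof}

The next construction follows \cite{LL,Li}. We write $\|f\|_1$ for the sum of the moduli of the coefficients of $f$.

\begin{lemma}\label{lem:factor}
Let $|z|=1$, let $1\le d\le L$ be an integer, and let $|\xi|\le1+1/M$. There is an integer $1\le\nu\le d$ such that $f_\xi(\zeta)=\zeta^\nu-\xi^\nu$ satisfies $|f_\xi(z)|\ge\frac12\min(1,d|z-\xi|)$ and $\|f_\xi\|_1\le3$.
\end{lemma}

\begin{proof}
The second bound holds for every $\nu\le L$. For the first, rotate so that $z=1$. If $|1-\xi^\nu|<1/2$ for all $\nu\le d$, then ${\rm Re}\,\xi^\nu>1/2$ for these $\nu$. Hence $|1-\xi^d|=|1-\xi|\,|\sum_{\nu=0}^{d-1}\xi^\nu|\ge d|1-\xi|/2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pencil}}

Since $\hat H$ is symmetric, the range of $\hat U$ is the complex conjugate of $\hat\calV$. It also equals $\hat H\hat\calV$. Let $\hat\Psi u=zu$ with $u\ne0$, and write $\hat Uu=\hat Hq$ with $q\in\hat\calV$. Then $\hat U_0^*(J_1-zJ_0)\hat Hq=0$, that is,
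\[
\sum_{l=0}^{L-1}\sum_{k=0}^Lp_l\,(y_{k+l+1}-zy_{k+l})\,q_k=0\qquad\text{for all }p\in\hat\calV_0 .
\]
The left side is $\sum_kf_ky_k$ for $f=(\zeta-z)pq$. Finally, $\sum_kf_ky_k=\sum_jx_jf(z_j)+\int\tilde\eta f$. \qed

\subsection{Proof of Lemma \ref{lem:weighted}}\label{secweighted}

Let $\beta\ge3\lambda$. Its value is chosen in Step 3, and until then no constant depends on it. Write $\|f\|_{p,s}=M^{1/p}\|w^sf\|_{L^p}$, and call $(p,s)$ \emph{admissible} if $1<p<\infty$ and $0\le s<1-1/p$. The pairs $(2,0)$ and $(m,1/2)$ are admissible, and $\tn\cdot_z=\|\cdot\|_{m,1/2}$.

If $\zeta_0$ is a point of the circle closest to $z$, then $w$ is comparable, with absolute constants, to $w(\zeta_0)+M|\zeta-\zeta_0|$. By (F1), the projections onto intervals of frequencies are therefore bounded in every admissible norm, uniformly in $z$, $M$ and $\beta$. This applies to $e_Le_L^*$ and to the projection $\calD$ onto the frequencies $0,\dots,L$.

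\medskip\noindent\emph{Step 1: clumps.}
If $M\le\beta$, regard $\Omega$ as one clump. Otherwise, join two atoms when their distance is less than $\beta/(\lambda M)$, and let the clumps be the connected components. A connected set of $\lambda+1$ atoms would violate Assumption \ref{ass}. So each clump has at most $\lambda$ atoms and diameter at most $\beta/M$, and distinct clumps are at least $\beta/(\lambda M)$ apart.

Let $Z_a$ be the set of the $z_j$ in the $a$-th clump, and let $\calV_a$ be the span of the corresponding $\overline{\phi_j}$. Let $Q_a$ be the orthogonal projection onto $\calV_a$, and put $T=\sum_aQ_a$. For $z_j\in Z_a$, define
\[
b_j(\zeta)=\big(1+M\dist(\zeta,Z_a)\big)^{-1},\qquad w_j=w(z_j).
\]
Then $\sum_jb_j^2\le C$ and $M\int b_j^2\le C$. Since $|w(\zeta)-w_j|\le2\pi\beta+M\dist(\zeta,Z_a)$ and $w\ge\beta$, both $w/w_j$ and $w_j/w$ are at most $8/b_j$. One power of $b_j$ therefore suffices to exchange $w^s$ and $w_j^s$. H\"older's inequality then gives, for admissible $(p,s)$,
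\begin{equation}\label{eq:bumps}
\Big\|\sum_j|t_j|b_j^3\Big\|_{p,s}\le C\big\|(w_j^st_j)_j\big\|_{\ell^p},\qquad
\Big\|\Big(w_j^sM\int b_j^3|f|\Big)_j\Big\|_{\ell^p}\le C\|f\|_{p,s}.
\end{equation}

Each $u\in\calV_a$ extends to a sequence on $\Z$ with nodes $\overline{z_j}$, $z_j\in Z_a$. By Lemma \ref{lem:exp}(a,b),
\begin{equation}\label{eq:flat}
|u_k|\le CM^{-1/2}\|u\|_2\qquad\text{for }|k|\le M+3\lambda^2 .
\end{equation}
Fix $\theta\in C_c^\infty(-1,1)$ equal to one on $[0,1/2]$, and let $u^\sharp(\zeta)=\sum_{k\in\Z}\theta(k/M)u_k\zeta^k$. Lemma \ref{lem:exp}(c), applied to $u_k\zeta^k$, shows that
\begin{equation}\label{eq:sharp}
\calD u^\sharp=u,\qquad|u^\sharp|\le C\sqrt M\,\|u\|_2\,b_j^3\qquad\text{for }z_j\in Z_a.
\end{equation}
Choose an orthonormal basis $\{u^{(j)}:z_j\in Z_a\}$ of each $\calV_a$. Then $Tv=\calD\sum_j\langle v,u^{(j)\sharp}\rangle_{L^2}\,u^{(j)\sharp}$. By \eqref{eq:bumps} and \eqref{eq:sharp}, the operator $T$ is bounded in every admissible norm.

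\medskip\noindent\emph{Step 2: near orthogonality.}
We show that $\delta:=\|T-Q\|_2$ tends to zero as $\beta\to\infty$, uniformly in $M$ and $\Omega$. If $M\le\beta$, then $T=Q$. Let $M>\beta\ge1/\tau$, where $0<\tau<1/8$. Choose smooth functions $0\le\theta_-\le\mathbf 1_{[0,1/2]}\le\theta_+\le1$ that agree outside the $\tau$-neighborhood of $\{0,1/2\}$. For $v=\sum_av^{(a)}$ with $v^{(a)}\in\calV_a$, the number $\|v\|_2^2$ lies between the two sums $\sum_k\theta_\pm(k/M)|v_k|^2$.

Expand the squares in these sums. By \eqref{eq:flat}, the $a$-th diagonal term differs from $\|v^{(a)}\|_2^2$ by at most $C\tau\|v^{(a)}\|_2^2$. For $a\ne a'$, the sequence $v^{(a)}_k\overline{v^{(a')}_k}$ has at most $\lambda^2$ nodes, all at distance at least $\dist(Z_a,Z_{a'})$ from $1$. Lemma \ref{lem:exp}(c) bounds the corresponding cross term by
\[
C_\tau\big(M\dist(Z_a,Z_{a'})\big)^{-3}\|v^{(a)}\|_2\|v^{(a')}\|_2 .
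\]
Since $\sum_{a'\ne a}(M\dist(Z_a,Z_{a'}))^{-3}\le C\beta^{-3}$, we obtain
\[
\Big|\|v\|_2^2-\sum_a\|v^{(a)}\|_2^2\Big|\le(C\tau+C_\tau\beta^{-3})\sum_a\|v^{(a)}\|_2^2 .
\]
The eigenvalues of $T$ on $\calV$ are those of the Gram matrix of the $u^{(j)}$, and $T$ vanishes on $\calV^\perp$. Hence $\delta\le C\tau+C_\tau\beta^{-3}$, which proves the claim.

\medskip\noindent\emph{Step 3: proof of (a).}
Fix $\vartheta\in(2/m,1)$. Put $s_1=1/(2\vartheta)$, and define $p_1$ by $1/m=(1-\vartheta)/2+\vartheta/p_1$. Then $2<p_1<\infty$ and $s_1+1/p_1=1/2+1/(m\vartheta)<1$, so $(p_1,s_1)$ is admissible. For $\delta<1/2$, the operator $(T^2-T)\calD$ has norm at most $2\delta$ on $L^2$, and it has norm at most $C$ with respect to $\|\cdot\|_{p_1,s_1}$. By (F2), $\tn{T^2-T}_z\le C\delta^{1-\vartheta}$. The spectral theorem gives
\[
2Q-I={\rm sign}(2T-I)=(2T-I)\big(I+4(T^2-T)\big)^{-1/2}.
\]
For small $\delta$, the binomial series then shows that $\tn{Q-T}_z\le C\delta^{1-\vartheta}$.

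If $M>\beta$, then $S\le2\lambda M/\beta$, and \eqref{eq:flat} gives $\|Qe_L\|_2^2\le2e_L^*Te_L\le CS/M\le C/\beta$. We now fix $\beta$ so large that this is at most $1/2$, and that $\|Q-T\|_2\le1/2$ and $\tn{Q-T}_z\le1/2$. If $M\le\beta$, then $1-\|Qe_L\|_2^2=\sigma_{\min}^2(U_0)\ge4^{-\lambda}$ by \eqref{eq:facts}. This proves (a).

\medskip\noindent\emph{Step 4: proof of (b) and (c).}
For $z_j\in Z_a$, let $\psi_j\in\calV_a$ equal one at $z_j$ and vanish on the rest of $Z_a$. Put $d=\lfloor L/|Z_a|\rfloor\ge M/(4\lambda)$. Let $f$ be the product of the factors of Lemma \ref{lem:factor} for the point $z_j$ and $\xi\in Z_a\setminus\{z_j\}$. Then $|f(z_j)|\ge c\rho_j$, and
\[
\ell(\zeta)=\frac{f(\zeta)}{f(z_j)}\cdot\frac1{d+1}\sum_{k=0}^d(\zeta/z_j)^k
\]
has degree at most $L$ and satisfies $Q_a\ell=\psi_j$. Thus $\|\psi_j\|_2\le\|\ell\|_2\le C/(\sqrt M\rho_j)$, and $|\psi_j^\sharp|\le Cb_j^3/\rho_j$ by \eqref{eq:sharp}.

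Within each $\calV_a$, the bases $\{\psi_j\}$ and $\{\overline{\phi_j}\}$ are dual. Therefore
\[
Tv=\sum_jv(z_j)\psi_j=\sum_j\langle v,\psi_j\rangle\overline{\phi_j}.
\]
Let $(p,s)$ be $(2,0)$ or $(m,1/2)$. The operator $X=(I+T-Q)^{-1}$ has norm at most $2$, and $Q=XT=TX$. For $v=\sum_jc_j\overline{\phi_j}\in\calV$ we thus have $v=X\calD\sum_jv(z_j)\psi_j^\sharp$ and $c_j=\langle Xv,\psi_j^\sharp\rangle_{L^2}$. By \eqref{eq:bumps},
\begin{equation}\label{eq:two}
\|v\|_{p,s}\le C\big\|(w_j^sv(z_j)/\rho_j)_j\big\|_{\ell^p},\qquad M\big\|(w_j^s\rho_jc_j)_j\big\|_{\ell^p}\le C\|v\|_{p,s}.
\end{equation}
The first inequality gives (b), since $m\ge2$. Apply the second to $\mathsf Hv=\sum_j\overline{x_jv(z_j)}\,\overline{\phi_j}$, use $\rho_j|x_j|\ge\gamma/\rho_j$, and then apply the first to $v$. This gives $\|\mathsf Hv\|_{p,s}\ge cM\gamma\|v\|_{p,s}$.

Finally, $(Ev)_l$ is the coefficient of $\zeta^{-l}$ in the function $\tilde\eta v$. So $\mathsf Ev$ is obtained by applying $\calD$ to the complex conjugate of this function. Since $\|\tilde\eta\|_{L^\infty}\le CM\epsilon_r$ by (F3), part (c) follows. \qed

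\subsection{Proof of Lemma \ref{lem:interp}}

We use the Riccati equation for invariant subspaces \cite[Chapter V]{SS}, in the norm $\tn\cdot_z$. If $c$ is small, Lemma \ref{lem:weighted}(c) gives $\|E\|_2\le\sigma_S(H)/4$. Hence $\hat\sigma_S>\|E\|_2\ge\hat\sigma_{S+1}$. If $v\in\hat\calV$ and $Qv=0$, then $\hat\sigma_S\|v\|_2\le\|\hat Hv\|_2=\|Ev\|_2$, so $v=0$. Thus $\hat\calV$ is the range of the projection $Q+G$, for a unique $G=(I-Q)GQ$.

As noted in the proof of Lemma \ref{lem:pencil}, the map $\mathsf H+\mathsf E$ preserves $\hat\calV$. So $(I-Q-G)(\mathsf H+\mathsf E)(Q+G)=0$. Since $\mathsf H=Q\mathsf HQ$, this reads
\[
G\,\mathsf H=(I-Q-G)\,\mathsf E\,(Q+G).
\]
The map $\mathsf H$ is a bijection of $\calV$, and Lemma \ref{lem:weighted}(a,c) yields
\[
\tn G_z\le C(\epsilon_r/\gamma)(1+\tn G_z)^2 .
\]
For small $c$, this excludes $\tn G_z=1$. The same holds with the noise $t\eta$ for $0\le t\le1$. The matrix $G$ is continuous in $t$ and vanishes at $t=0$. Therefore $\tn G_z<1$, and so $\tn G_z\le C\epsilon_r/\gamma$.

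The interpolant $q_a^0\in\calV$ satisfies $\tn{q_a^0}_z\le C[a]_z$ by Lemma \ref{lem:weighted}(b), and $q_a=q_a^0+Gq_a^0$. This proves the claims about $q_a$.

Put $B=e_Le_L^*$. The elements of $\hat\calV_0$ are $p=(I-B)(u+Gu)$ with $u\in\calV$. Such a $p$ interpolates $a$ exactly when $Qp=q_a^0$, that is,
\[
(I-QBQ-QBG)\,u=q_a^0 .
\]
Every solution of this equation lies in $\calV$. The operator $(I-QBQ)^{-1}=I+QBQ/(1-\|Qe_L\|_2^2)$ is bounded in $\tn\cdot_z$ by Lemma \ref{lem:weighted}(a), and $\tn{QBG}_z\le C\epsilon_r/\gamma$. A Neumann series gives a unique solution, together with both bounds for $p_a$. In particular $\dim\hat\calV_0=S$, so $\hat U_0$ has rank $S$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

(a) Let $z$ be an eigenvalue of $\hat\Psi$, and let $q=q_a$, with $a\ne0$, be given by Lemma \ref{lem:pencil}. Choose $a'$ with $|a'_j|=|a_j|$ and $x_j(z-z_j)a'_ja_j\ge0$ for all $j$. Take $p=p_{a'}$ in \eqref{eq:pencil}. Since $M|\zeta-z|\le w$, inequality \eqref{eq:holder} and Lemma \ref{lem:interp} give
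\[
\sum_jM|z-z_j|\,\gamma_j\frac{|a_j|^2}{\rho_j^2}\le C\epsilon_r\sum_j\big(\beta+M|z-z_j|\big)\frac{|a_j|^2}{\rho_j^2}.
\]
Hence $M|z-z_j|\gamma_j\le C\epsilon_r(\beta+M|z-z_j|)$ for some $j$. If $c$ is small, it follows that $z$ lies in one of the disks
\[
D_j=\big\{\zeta\in\C:|\zeta-z_j|\le C\epsilon_r/(M\gamma_j)\big\}.
\]
The same disks contain the eigenvalues for the noise $t\eta$, $0\le t\le1$. By Lemma \ref{lem:interp}, the singular value gap and the rank of $\hat U_0$ persist along this path, so the eigenvalues move continuously. Each connected component of $\bigcup_jD_j$ therefore contains as many eigenvalues as centers.

For small $c$ all radii are at most $1/(\lambda M)$. By Assumption \ref{ass}, a component then consists of at most $\lambda$ disks, and its atoms are within $1/M$ of each other. The component of $z_j$ thus has diameter at most $2\lambda C\epsilon_r/(M\gamma_j^*)$. Now use \eqref{eq:facts}.

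(b) Put $\kappa=\epsilon_r/(\alpha\gamma)\le c$. For small $c$ the radii are at most $\alpha/M$. So the disks are disjoint, and $D_j$ contains exactly one eigenvalue $\hat z_j$. This gives the first bound.

For the second, let $z=\hat z_j$ and let $q=q_a$ be as above. For $k\ne j$ we have $M|z-z_k|\ge\alpha$, and hence $M|z-z_k|\ge\alpha w(z_k)/(\beta+1)$. Let $e$ be the $j$-th basis vector of $\C^S$. Repeating the argument in (a) with $a'_j$ replaced by zero gives
\[
\alpha\gamma\,[a-a_je]_z^2\le C\epsilon_r\,[a-a_je]_z\,[a]_z,\qquad\text{so}\qquad[a-a_je]_z\le C\kappa[a]_z .
\]
For small $c$, this shows that $a_j\ne0$, and we normalize $a_j=1$. Since $[e]_z\le C/\rho_j$, we obtain $[a]_z\le C/\rho_j$ and $[a-e]_z\le C\kappa/\rho_j$. Taking $p=p_e$ in \eqref{eq:pencil} gives
\[
x_j(z-z_j)=\int\tilde\eta\,(\zeta-z)\,p_e\,q_a .
\]
By Lemma \ref{lem:interp}, $\tn{p_e-p_e^0}_z+\tn{q_a-q_e^0}_z\le C\kappa/\rho_j$. Also $|z-z_j|\le C\kappa/M$. By \eqref{eq:holder}, replacing $p_e,q_a,z$ by $p_e^0,q_e^0,z_j$ changes the integral by at most $C\kappa\epsilon_r/(M\rho_j^2)$. This is the second bound, with
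\[
f_j=x_j^{-1}(\zeta-z_j)\,p_e^0\,q_e^0 .
\]
This polynomial has degree at most $M$, and
\[
\|f_j\|_{L^{m/2}}\le|x_j|^{-1}M^{-1-2/m}\tn{p_e^0}_{z_j}\tn{q_e^0}_{z_j}\le CM^{-1-2/m}/\gamma_j .
\]
By (F3), $\|f_j\|_2\le CM^{-3/2}/\gamma_j$. \qed

\subsection{Proof of Corollaries \ref{cor:clumps} and \ref{cor:gauss}}

In Corollary \ref{cor:clumps}, the clumps are more than $1/M$ apart. So $\gamma_j^*\ge x_{\min}\alpha^{2\lambda_a-2}$ for $\omega_j\in\Lambda_a$. If $\sqrt S\ge\beta(\lambda,2)$, then Assumption \ref{ass} holds, and we apply Theorem \ref{thm:main}(a) with $r=2$. Otherwise $S$ is bounded in terms of $\lambda$, and we apply it with $S$ in place of $\lambda$.

In Corollary \ref{cor:gauss}, Fubini's theorem gives $\mathbb E\|\tilde\eta\|_{L^r}\le C\sigma\sqrt M$. The map $\eta\mapsto\|\tilde\eta\|_{L^r}$ is $\sqrt{M+1}$-Lipschitz. By Gaussian concentration, each of the $S+1$ inequalities
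\[
\epsilon_r\le Ct\sigma M^{1/r-1/2},\qquad|f_j^T\eta|\le Ct\sigma\|f_j\|_2\quad(1\le j\le S)
\]
fails with probability at most $e^{-t^2}$. Suppose that they all hold. If $c$ is small, the assumption on $\sigma$ shows that Theorem \ref{thm:main}(b) applies and that $\epsilon_r^2/(\alpha\gamma)\le Ct\sigma M^{-1/2}$. The expansion in that theorem and \eqref{eq:facts} give the result. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Fix $j$. Let $\Lambda=\{k:|\omega_k-\omega_j|_\T\le1/M\}$ and $n=|\Lambda|\le\lambda$. For $k\in\Lambda$, write $\omega_k=\omega_j+t_k/M$ with $|t_k|\le1$, and put $\pi_k=\prod_{l\in\Lambda\setminus\{k\}}(t_k-t_l)$. Then $|\pi_k|\ge\rho_k$ and $|\pi_j|=\rho_j$. Define
\[
a_k=\sqrt{x_k},\qquad b_k=\frac1{\sqrt{x_k}\,\pi_k},\qquad D_s={\rm diag}(t_k)+s\,bb^T\quad(s\ge0).
\]
Note that $b_j^2=1/\gamma_j$ and $\|b\|_2^2\le\lambda/\gamma$. Let $\nu_s$ be the spectral measure of $D_s$ at the vector $a$, so that $\nu_0=\sum_{k\in\Lambda}x_k\delta_{t_k}$. Let $\mu_s$ be obtained from $\mu$ by replacing the atoms in $\Lambda$ with the image of $\nu_s$ under $t\mapsto\omega_j+t/M$.

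Assume that $0<s\|b\|_2^2\le1$. For $0\le\xi\le2\pi$, the number $b^Te^{-i\xi D_0}a=\sum_ke^{-i\xi t_k}/\pi_k$ is a divided difference of $e^{-i\xi t}$. Its modulus is at most $\xi^{n-1}/(n-1)!\le e^{2\pi}$. We apply Duhamel's formula twice, once on each side, and use $|b^Te^{-i\xi D_s}b|\le\|b\|_2^2$ for the middle factor. This gives
\[
|a^Te^{-i\xi D_s}a-a^Te^{-i\xi D_0}a|\le e^{4\pi}\big(2\pi s+2\pi^2s^2\|b\|_2^2\big)\le C_0s .
\]
So $\mu_s$ is $C_0s$-close to $\mu$.

The eigenvalues of $D_s$ are the $n$ simple roots of
\begin{equation}\label{eq:secular}
s\sum_{k\in\Lambda}\frac{b_k^2}{t-t_k}=1 .
\end{equation}
Each has positive mass under $\nu_s$, because the eigenvector $(t-D_0)^{-1}b$ has inner product $1/\prod_k(t-t_k)$ with $a$. A given $t$ solves \eqref{eq:secular} for at most one $s$. We can therefore choose $s\in[\epsilon/(2C_0),\epsilon/C_0]$ so that $\mu_s$ has exactly $S$ atoms. Let $\Omega'$ be its support.

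(a) Choose $j$ with $\gamma_j=\gamma$. For small $c$ we have $s\|b\|_2^2\le1$, and by Weyl's inequality each atom moves by at most $1/M$. The clumps of Section \ref{secweighted} are at least $3/M$ apart. If $\md(\Omega,\Omega')\le1/M$, an optimal matching must therefore pair the clump containing $\Lambda$ with its perturbation. By the trace of $D_s$, the displacements in this clump add up to $s\|b\|_2^2/M\le1/2$ modulo one. In all cases, $\md(\Omega,\Omega')\ge s\|b\|_2^2/(\lambda M)\ge s/(\lambda M\gamma)$.

(b) For small $c$ we have $s\|b\|_2^2\le\alpha/2$. If a root of \eqref{eq:secular} satisfies $|t|\le\alpha/2$, then the terms with $k\ne j$ contribute at most $1$ in modulus, so $sb_j^2/|t|\le2$. Hence every root satisfies $|t|\ge sb_j^2/2$, and $\dist(\omega_j,\Omega')\ge s/(2M\gamma_j)$.

(c) Choose $j$ with $\gamma_j=\gamma$, and replace $\nu_0$ by its Gauss quadrature with $n-1$ nodes, or by zero if $n=1$. The quadrature error for a real function $f$ is at most
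\[
\frac{\|f^{(2n-2)}\|_\infty}{(2n-2)!}\,\min_p\int p^2\,d\nu_0 ,
\]
where $p$ ranges over the monic polynomials of degree $n-1$. The choice $p=\prod_{k\in\Lambda\setminus\{j\}}(t-t_k)$ bounds the minimum by $\gamma$. Now take $f(t)=\cos\xi t$ and $f(t)=\sin\xi t$ with $0\le\xi\le2\pi$. \qed

\subsection{Proof of Theorem \ref{thm:any}}

In Steps 1--4, the constants in $O(\cdot)$ depend on $S$ but not on $\Gamma$, and $\Gamma$ is taken large in terms of $S$. Matrices are estimated in spectral norm.

We have $\|E\|_2\le\|E\|_F\le M\epsilon$, and the rows and columns of $E$ have norm at most $\sqrt M\epsilon$. Put $\tau=\max(\hat\sigma_{\hat S+1},M\epsilon)$. Since $\hat\sigma_{S+1}\le M\epsilon$, the maximality of $\hat S$ gives
\begin{equation}\label{eq:tau}
\tau\le\Gamma^SM\epsilon .
\end{equation}
Let $P=UU^*$. By Lemma \ref{lem:exp}(b), $Pe_k$ and $Qe_k$ have norm $O(M^{-1/2})$ for every $k$. If $\hat S=0$, then $\|H\|_2\le2\tau$, so $y^0_{k+l}=e_l^*PHQe_k=O(\tau/M)$ and (a) holds with $g=0$. In Steps 1--4 we may thus assume that $\hat S\ge1$.

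\medskip\noindent\emph{Step 1: the singular vectors have small entries.}
Write $\hat H=\hat U\Sigma\hat V^*+N$, where the first term is the truncated SVD of rank $\hat S$. Then $\hat U^*N=0$, $N\hat V=0$, $\|N\|_2\le\tau$ and $\|\Sigma^{-1}\|_2\le1/(\Gamma\tau)$. The matrix
\[
W:=(I-P)\hat U=(I-P)E\hat V\Sigma^{-1}
\]
has norm at most $1/\Gamma$, and its rows have norm $O(\Gamma^{-1}M^{-1/2})$. Hence the rows of $\hat U=P\hat U+W$ have norm $O(M^{-1/2})$. By \eqref{eq:facts}, $\sigma_{\min}(\hat U_i)\ge2^{-S-1}$ for $i=0,1$. The same statements hold for $\hat V$ and $\hat V_i=J_i\hat V$. Since $\sigma_{\min}^2(\hat U_0)=1-\|e_L^*\hat U\|_2^2$, we get
\begin{equation}\label{eq:power}
\|\hat\Psi\|_2\le1/\sigma_{\min}(\hat U_0)\le1+O(1/M).
\end{equation}

Next, $Ne_k=(I-\hat U\hat U^*)(HQe_k+Ee_k)$ and $\|(I-\hat U\hat U^*)H\|_2\le2\tau$. So the columns of $N$, and likewise its rows, have norm $O(\tau/\sqrt M)$. Since $J_0^*J_0=I-e_Le_L^*$ and $J_1^*J_1=I-e_0e_0^*$, it follows that for $i=0,1$,
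\begin{equation}\label{eq:edge}
\hat U_i^*J_iN=O(\tau/M),\qquad NJ_i^*\hat V_i=O(\tau/M),\qquad U_i^*J_iW=O\big(1/(\Gamma M)\big).
\end{equation}

\medskip\noindent\emph{Step 2: the truncated SVD is almost a Hankel matrix.}
The identity $J_1\hat HJ_0^*=J_0\hat HJ_1^*$ gives
\[
K:=\hat U_1\Sigma\hat V_0^*-\hat U_0\Sigma\hat V_1^*=J_0NJ_1^*-J_1NJ_0^* .
\]
Write $\hat U_1=\hat U_0\hat\Psi+R$ and $\hat V_0=\hat V_1\Theta+R'$, where $\Theta=\hat V_1^\dagger\hat V_0=O(1)$. Then $\hat U_0^*R=0$ and $\hat V_1^*R'=0$. The second expression for $K$ and \eqref{eq:edge} show that
\[
K\hat V_0=O(\tau\|R'\|_2+\tau/M),\qquad\hat U_1^*K=O(\tau\|R\|_2+\tau/M).
\]
The first expression shows that
\[
(I-\hat U_0\hat U_0^\dagger)K\hat V_0=R\Sigma\,\hat V_0^*\hat V_0,\qquad\hat U_1^*K(I-\hat V_1\hat V_1^\dagger)=\hat U_1^*\hat U_1\,\Sigma R'^* .
\]
Therefore
\[
\Gamma\tau(\|R\|_2+\|R'\|_2)\le\|R\Sigma\|_2+\|R'\Sigma\|_2=O(\tau)\big(\|R\|_2+\|R'\|_2+1/M\big).
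\]
For large $\Gamma$, we conclude that $R$ and $R'$ are $O(1/(\Gamma M))$ and that $R\Sigma=O(\tau/M)$.

Now $K=\hat U_0F+R\Sigma\hat V_0^*$, where $F:=\hat\Psi\Sigma\hat V_0^*-\Sigma\hat V_1^*$. Multiplying by $\hat U_1^*$ gives $\hat\Psi^*\hat U_0^*\hat U_0F=O(\tau/M)$. Since $\sigma_{\min}(\hat\Psi)\ge\sigma_{\min}(\hat U_1)-\|R\|_2\ge2^{-S-2}$, we obtain $F=O(\tau/M)$.

\medskip\noindent\emph{Step 3: proof of (a).}
Let $v_k=\Sigma\hat V^*e_k$. The columns of $F$ are $\hat\Psi v_k-v_{k+1}$ for $0\le k<L$, and $F$ has at most $S$ rows. By \eqref{eq:power} and the Cauchy--Schwarz inequality,
\[
\|v_k-\hat\Psi^kv_0\|_2=O(\sqrt M\|F\|_F)=O(\tau/\sqrt M)\qquad\text{for }0\le k\le L .
\]
Define $g_k=e_0^*P\hat U\hat\Psi^kv_0$ for $k\ge0$. By the Cayley--Hamilton theorem, $g$ has nodes $\hat z_1,\dots,\hat z_{\hat S}$. For $0\le k\le L$,
\[
y_k^0=e_0^*PHe_k=e_0^*P(\hat Uv_k+Ne_k-Ee_k)=g_k+O(\tau/M).
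\]
The sequence $y^0-g$ has at most $2S\le L$ nodes, each of modulus at most $1+O(1/M)$. Lemma \ref{lem:exp}(a) extends the estimate to $0\le k\le M$, and \eqref{eq:tau} gives (a).

\medskip\noindent\emph{Step 4: a coarse matching.}
Let $Y=U^*\hat U$, so that $\hat U=UY+W$ and $\sigma_{\min}(Y)\ge1/2$. Then
\[
R=U_0(\Psi Y-Y\hat\Psi)+J_1W-J_0W\hat\Psi .
\]
By \eqref{eq:facts}, $\|\Psi^{\pm1}\|_2\le2^S$. Multiplying by $U_1^*=\Psi^*U_0^*$ and using \eqref{eq:edge}, we find that $\Psi Y-Y\hat\Psi=O(1/(\Gamma M))$. The matrix $\Psi'=\Psi-(\Psi Y-Y\hat\Psi)Y^\dagger$ satisfies $\Psi'Y=Y\hat\Psi$. So its eigenvalues include those of $\hat\Psi$, with multiplicity, and $\Psi'-\Psi=O(1/(\Gamma M))$.

From $\Psi^*U_0^*U_0\Psi=U_1^*U_1$ and $U_i^*U_i=I+O(1/M)$, we get $\Psi^*=\Psi^{-1}+O(1/M)$. In a Schur basis, $\Psi^{-1}$ is upper triangular and $\Psi^*$ is lower triangular, so the off-diagonal part of $\Psi$ is $O(1/M)$. A finite Neumann series then gives $(\Psi-z)^{-1}=O(M)$ whenever $\min_j|z-z_j|\ge1/(8S^2M)$. For large $\Gamma$, no such $z$ is an eigenvalue of $\Psi+t(\Psi'-\Psi)$ with $0\le t\le1$. By continuity of the eigenvalues, there is an injection $\iota$ such that
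\begin{equation}\label{eq:coarse}
|\hat z_l-z_{\iota(l)}|\le1/(4SM)\qquad\text{for }1\le l\le\hat S .
\end{equation}

We now fix $\Gamma$. Below, the factors $f_\xi$ of Lemma \ref{lem:factor} are taken at the point $z_j$, with $d=\lfloor L/(2S)\rfloor\ge M/(8S)$.

\medskip\noindent\emph{Step 5: proof of (b).}
Let $f$ be the product of the $f_\xi$, as $\xi$ runs over all $\hat z_l$ and all $z_k$ with $k\ne j$. It has degree at most $L$. We have $f(\calS)g=0$ and $(f(\calS)y^0)_0=x_jf(z_j)$. So (a) gives
\begin{equation}\label{eq:master}
|x_j|\,\rho_j\prod_{l=1}^{\hat S}\min\big(1,M|z_j-\hat z_l|\big)\le C\epsilon\qquad\text{for every }j .
\end{equation}
Join $j$ and $k$ if $|z_j-z_k|\le1/(SM)$, and let $\Lambda$ be a connected component. Its nodes are within $1/M$ of each other, so $\gamma_\Lambda:=\min_{k\in\Lambda}\gamma_k\ge\gamma_j^*$ for $j\in\Lambda$. Put
\[
\chi(\zeta)=\prod_{k\in\Lambda}M(\zeta-z_k),\qquad\hat\chi(\zeta)=\prod_{\iota(l)\in\Lambda}M(\zeta-\hat z_l),\qquad\pi_j=\prod_{k\in\Lambda\setminus\{j\}}M(z_j-z_k),
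\]
and let $n\ge\hat n$ be the degrees of $\chi$ and $\hat\chi$. Let $j\in\Lambda$. By \eqref{eq:coarse}, $M|z_j-\hat z_l|$ is at most $2$ if $\iota(l)\in\Lambda$, and at least $3/(4S)$ otherwise. Since $|\pi_j|\ge\rho_j$, inequality \eqref{eq:master} yields
\[
|\hat\chi(z_j)/\pi_j|\le C\epsilon/\gamma_j .
\]

Suppose that $\hat n<n$, and fix $k\in\Lambda$. The polynomial $h=\hat\chi\cdot(M(\zeta-z_k))^{n-1-\hat n}$ has degree $n-1$. Comparing leading coefficients in Lagrange's formula gives $1=\sum_{j\in\Lambda}h(z_j)/\pi_j$, and so $\gamma_\Lambda\le C\epsilon$.

Hence $\hat n=n$ whenever $\gamma_\Lambda>C\epsilon$. In that case
\[
\frac{\hat\chi(\zeta)}{\chi(\zeta)}=1+\sum_{j\in\Lambda}\frac{\hat\chi(z_j)/\pi_j}{M(\zeta-z_j)} .
\]
For $0\le t\le1$, every root of $\chi+t(\hat\chi-\chi)$ thus lies within $C\epsilon/(M\gamma_\Lambda)$ of some $z_j$ with $j\in\Lambda$. By continuity, the roots of $\hat\chi$ can be matched with those of $\chi$ within $C\epsilon/(M\gamma_\Lambda)$. We use this matching on such components and $\iota$ on the others. Every matched pair also satisfies $|\hat z_l-z_j|\le2/M$. Part (b) now follows from \eqref{eq:facts}.

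\medskip\noindent\emph{Step 6: proof of (c).}
Let $\Lambda$ now index the $n$ atoms within $1/M$ of $\omega_j$. Let $t=\min(1,M\min_l|z_j-\hat z_l|)$, with $t=1$ if $\hat S=0$. We may assume that $t>0$. Let $f$ be the product of the $f_\xi=\zeta^{\nu_\xi}-\xi^{\nu_\xi}$, as $\xi$ runs over all $\hat z_l$ and all $z_k$ with $k\notin\Lambda$. By \eqref{eq:coarse}, at most $n$ of these points are within $1/M$ of $z_j$. So $|f(z_j)|\ge ct^n$, and each factor satisfies $|f_\xi(z_j)|\ge ct$.

The sequence $h_k=\sum_{l\in\Lambda}x_lf(z_l)z_l^k$ equals $(f(\calS)(y^0-g))_k$ for $k\ge0$. By (a), $|h_k|\le C\epsilon$ for $0\le k\le L$. By Lemma \ref{lem:exp}(a),
\[
|h_k|\le C\epsilon(1+|k|/M)^{n-1}\qquad\text{for all }k\in\Z .
\]
For each factor, put $N_\xi=\lceil1/|f_\xi(z_j)|\rceil$ and $u_\xi(\zeta)=N_\xi^{-1}\sum_{k=0}^{N_\xi-1}(\zeta/z_j)^{k\nu_\xi}$. Then $u_\xi(z_j)=\|u_\xi\|_1=1$. The product $(\zeta^{\nu_\xi}-z_j^{\nu_\xi})u_\xi$ telescopes, so
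\[
\|f_\xi u_\xi\|_1\le2/N_\xi+|f_\xi(z_j)|\le3|f_\xi(z_j)| .
\]
Let $u=\prod_\xi u_\xi$. On the circle, $\overline f\,|u|^2$ is a trigonometric polynomial of degree at most $CM/t$, whose coefficients have moduli summing to at most $9^S|f(z_j)|$. Since $\mu$ is positive,
\[
x_j|f(z_j)|^2\le\sum_{l\in\Lambda}x_lf(z_l)\cdot\overline{f(z_l)}\,|u(z_l)|^2\le9^S|f(z_j)|\max_{|k|\le CM/t}|h_k|\le C|f(z_j)|\,\epsilon\,t^{1-n}.
\]
Thus $x_jt^{2n-1}\le C\epsilon$. If $x_j$ is a large enough multiple of $\epsilon$, then $t<1$, and (c) follows from \eqref{eq:facts}. \qed

\end{document}
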